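\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{A local limit theorem for the genus distribution\\ of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus distribution of a connected graph counts its $2$-cell embeddings in
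each orientable surface. Harer and Zagier determined it for graphs with one
vertex, and Goulden and Slofstra for graphs with two. We give an asymptotic
formula that requires no assumption on the structure of the graph. If the graph
has $m$ edges and the genus of a random embedding has standard deviation
$\si\ge1$, then the genus distribution is within total variation distance
$O(\ka/\si)$ of a discretized Gaussian. The individual embedding numbers obey a
local limit theorem as soon as $\si/\ka^2\to\infty$. Here $\ka$ is at most
$\log m\,(\log\log m)^2$, and is at most a power of $\log\log m$ when the expected
number of faces is polylogarithmic. The rate in total variation is best possible
up to the factor $\ka$. The proof uses an exact identity for the number of cycles
of a permutation multiplied by random $3$-cycles, together with a variance
inequality for decision trees.
\end{abstract}

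\section{Introduction}\label{intro}

Let $G$ be a connected graph with $n$ vertices and $m$ edges, with loops and
multiple edges allowed. Each edge has two ends, called \emph{darts}. Let $\iota$
be the involution that exchanges them, and let $d_v$ be the degree of the vertex
$v$. A \emph{rotation system} $\rho=\prod_v\rho_v$ consists of a cyclic permutation
$\rho_v$ of the darts at each vertex. Rotation systems correspond to the $2$-cell
embeddings of $G$ in oriented surfaces. The faces are the cycles of $\rho\iota$,
and an embedding of genus $g$ has $m-n+2-2g$ faces. Let $a_g(G)$ be the number
of rotation systems of genus $g$, and put
$$p_g=\frac{a_g(G)}{\prod_v(d_v-1)!},\qquad
\varphi_\si(x)=\frac{1}{\si\sqrt{2\pi}}\,e^{-x^2/2\si^2}.$$
The sequence $a_g(G)$ is the \emph{genus distribution} of Gross and
Furst~[\ref{gf}].

For $n=1$ it is given by the formula of Harer and Zagier~[\ref{hz}]. For $n=2$,
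with prescribed numbers of loops and of joining edges, it is given by the formula
of Goulden and Slofstra~[\ref{gs}]. Chan~[\ref{chan}] extended the latter to graphs
obtained from a tree by adding loops and parallel edges. The shape of the
distribution for $n=1$ was extracted from the exact formula as follows.

\begin{theorem}\label{cpthm}
{\em (Chmutov and Pittel~[\ref{cp}])} Let $G$ have one vertex and $m$ loops, and
put $\si_m=\frac12\sqrt{\log m}$. As $m\to\infty$, for
$g=\frac12(m-\log m)+O(\si_m)$ we have
$$p_g=(1+o(1))\,\varphi_{\si_m}\big(g-\tfrac12(m-\log m)\big).$$
\end{theorem}

Our aim is a formula of this kind for an arbitrary graph. Let $\bar g$ and $\si^2$
be the mean and variance of the distribution $(p_g)$, and let
$\mu=m-n+2-2\bar g$ be the expected number of faces. For $m\ge16$, define
$$\ka=(\log\log m)^2\,\min\big\{\log m,\ \log^3(\mu+\log m)\big\}.$$
Throughout, $C$ denotes a positive absolute constant whose value may change from
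line to line. Our main result is the following.

\begin{theorem}\label{mainthm}
For every connected graph with $m\ge16$ edges and $\si\ge1$, we have
\begin{align}
\sum_{g\in\mathbb Z}\big|p_g-\varphi_\si(g-\bar g)\big|&\le\frac{C\ka}{\si},\label{tv}\\
\sup_{g\in\mathbb Z}\big|p_g-\varphi_\si(g-\bar g)\big|
&\le C\Big(\frac{\ka}{\si^{3/2}}+\frac{\ka^2}{\si^2}\Big).\label{sup}
\end{align}
In particular, along any sequence of connected graphs with $\si/\ka^2\to\infty$,
we have, uniformly in $g$,
\begin{equation}\label{llt}
a_g(G)=\frac{\prod_v(d_v-1)!}{\si\sqrt{2\pi}}\Big(e^{-(g-\bar g)^2/2\si^2}+o(1)\Big).
\end{equation}
\end{theorem}

In Section~\ref{model} we replace the graph by a \emph{switching system}, which is
a permutation multiplied by a random subset of a family of disjoint $3$-cycles.
Reversing one switch gives an exact identity relating adjacent values of the
genus. To use it we must show that a certain signed sum is concentrated. This is
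done in three steps, in Sections~\ref{trees}, \ref{marks} and~\ref{signed}.
Section~\ref{lower} contains lower bounds for $\si$, and the proofs are completed
in Section~\ref{normal}. We first describe some consequences, and the relation to
earlier work.

Some condition on $\si$ is necessary, since there are arbitrarily large graphs of
maximum genus $1$. The order $1/\si$ in~(\ref{tv}) cannot be improved. Indeed, if
$r$ vertices, each with two loops, are joined in a path, then the genus is binomial
with parameters $r$ and $\frac13$ (see~[\ref{gf}]), and the skewness of this law
makes the left side of~(\ref{tv}) of order $1/\si$.

The first term of the minimum in $\ka$ shows that~(\ref{llt}) holds for all graphs
with $\si\ge\log^3m$. In Theorem~\ref{cpthm}, however, $\si$ is only of order
$\sqrt{\log m}$. It is the second term of the minimum that reaches graphs of this
kind. The next result gives examples of both types. A \emph{chorded cycle} is a
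cycle together with a further edge joining two of its vertices.

\begin{corollary}\label{maincor}
Formula~{\em(\ref{llt})} holds along every sequence of connected graphs with
$m\to\infty$ that satisfies one of the following conditions.
\begin{itemize}
\item[(i)] The minimum degree is at least $3$, and some set of at most
$\exp((\log m)^{1/13})$ vertices meets every cycle.
\item[(ii)] We have $m\ge n^{1+\eta}$ for a fixed $\eta>0$, and
$\mu\le\exp((\log m)^{1/13})$.
\item[(iii)] For some $d$ and $\ell$, there are at least $d^{\ell+2}\log^5m$
vertex-disjoint chorded cycles of length at most $\ell$ whose vertices have degree
at most $d$.
\end{itemize}
\end{corollary}

Case (i) covers the two-vertex distributions of Goulden and Slofstra with degrees
at least $3$, uniformly in the three parameters. It also covers their analogues on
as many as $\exp((\log m)^{1/13})$ vertices, with any prescribed number of edges
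between each pair, as well as wheels and the graphs $K_{3,r}$. Case (ii) covers the
complete graphs, since $\mu\le10\log n+2$ for $K_n$ by Campion Loth, Halasz,
Masa\v{r}\'{\i}k, Mohar and \v{S}\'amal~[\ref{chmms}]. Case (iii) covers the simple
graphs of maximum degree $d\le m^{1/8}$ that triangulate a surface of any genus,
since a greedy choice gives $m/8d$ disjoint chorded $4$-cycles.

The earlier limit laws for genus distributions concern particular families, and
rest on explicit generating series, recurrences or decompositions into independent
pieces. Zhang, Peng and Chen~[\ref{zpc}] treated linear families with a primitive
transfer matrix. Chen and Fang~[\ref{cf}] treated bouquets and dipoles, and Chen and
Yang~[\ref{cy}] treated wheels. Chen, Fang, Gao and Zhang~[\ref{cfgz}] added
tree-like, ring-like and periodic families, and pointed out the difficulty of
formulating and proving a general result. The log-concavity conjecture of Gross,
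Robbins and Tucker~[\ref{grt}] would have turned any central limit theorem into a
local one, but it was disproved by Mohar~[\ref{mohar}].

Several of our tools have well-known antecedents. Switching systems are close to
the permutation-partition pairs of Stahl~[\ref{stahl}]. Summing a martingale along
an exploration, as in Lemma~\ref{light}, is the method of Aizenman, Kesten and
Newman~[\ref{akn}] in percolation; see also Hutchcroft~[\ref{hutch}].
Lemma~\ref{treelemma} is an adaptive relative of Shearer's inequality, and
related tail bounds appear in~[\ref{bil}] and~[\ref{glss}]. The dyadic
decompositions follow the proof of the Rademacher--Menshov theorem. The last step
is Stein's method~[\ref{cgs}], applied through a concentrated Stein kernel as in
Chatterjee~[\ref{chat}].

Two questions are not settled here. We do not know whether $\si\to\infty$ alone
implies~(\ref{llt}). Also, although~(\ref{llt}) places every global maximum of
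$a_g(G)$ within $o(\si)$ of $\bar g$, it does not prove the conjecture
in~[\ref{mohar}] that genus distributions are unimodal.

\section{The combinatorial model}\label{model}

\subsection{Switching systems}

\begin{definition}
A {\em switching system} consists of a finite set $\Om$ with $|\Om|\ge16$, a
permutation $\alpha$ of $\Om$, and $3$-cycles $\tau_1,\dots,\tau_N$ with disjoint
supports, called {\em switches}. For independent uniform signs
$\ep_1,\dots,\ep_N\in\{-1,1\}$, let $F$ be the number of cycles of
$$\pi=\alpha\prod_{v:\,\ep_v=1}\tau_v .$$
\end{definition}

Products are read from right to left. The parity of $F$ is constant, because the
switches are even permutations. Whenever we speak of a switching system, $\mu$ and
$\si^2$ denote the mean and variance of $F$, and we put
$$L=\log|\Om|,\qquad K=\min\{L,\ \log^3(\mu+L)\},\qquad \ka=K\log^2L .$$
Theorem~\ref{mainthm} will be deduced from the following result.

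\begin{theorem}\label{systhm}
For every switching system with $\si\ge1$, and with $k$ ranging over the integers
of the same parity as $F$, we have
$$\sum_k\big|\PP(F=k)-2\varphi_\si(k-\mu)\big|\le\frac{C\ka}{\si},\qquad
\sup_k\big|\PP(F=k)-2\varphi_\si(k-\mu)\big|
\le C\Big(\frac{\ka}{\si^{3/2}}+\frac{\ka^2}{\si^2}\Big).$$
\end{theorem}

\subsection{A switching system for a graph}

The two rotations at a vertex of degree $3$ differ by a $3$-cycle, so a cubic graph
is already a switching system. For other degrees we use the following construction.

\begin{proposition}\label{simulate}
Let $G$ be connected, with $m\ge16$ edges. There is a switching system with
$m\le|\Om|\le16m^9$ for which $F$ is the number of faces of a random rotation
system of $G$, and the law of this rotation system is within total variation
distance $2m^{-6}$ of the uniform law.
\end{proposition}

\begin{proof}
Let $B$ be the power of $2$ with $m^8\le B<2m^8$. Replace each vertex $u$ by a
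\emph{hub}, with darts $(s,x)$ for $1\le s\le B$ and $x$ a dart of $G$ at $u$. The
rotation at the hub is fixed, and is given by the lexicographic order.

For each dart $x$ of $G$, take a complete binary tree with $B-1$ nodes. Each node
has an upper dart $a$ and two lower darts $b,c$. The upper dart of the root is $x$,
which remains paired with $\iota x$. Every other upper dart is paired with the
corresponding lower dart of its parent. The remaining $B$ lower darts are paired
with $(1,x),\dots,(B,x)$. Let $\Om$ be the set of all these darts, so that
$m\le|\Om|\le8mB$, and let $\iota'$ be the pairing.

Give each node a sign. Let $\rho'$ act on its darts as $(a\,b)(c)$ if the sign is
$-1$, and as $(a\,c)(b)$ if the sign is $1$, and let $\rho'$ act at each hub by the
fixed rotation. The two choices at a node differ by a $3$-cycle, so
$\pi=\iota'\rho'$ is the permutation of a switching system. Its cycles are as
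numerous as the faces of the map $(\rho',\iota')$.

In this map, the dart $x$ is joined by a path to one dart $(s_x,x)$ of its hub, and
the $s_x$ are independent and uniform. Each other dart of a hub starts a path that
ends at a vertex of degree $1$. Subdivisions and pendant paths do not affect the
number of faces. Hence $F$ is the number of faces of $G$ when the darts at each
vertex are ordered by $(s_x,x)$. The $s_x$ are distinct except with probability at
most $\binom{2m}{2}/B\le2m^{-6}$. Given that they are distinct, the rotation system
is uniform.
\end{proof}

\subsection{Reversing a switch}

Let $n_v\in\{1,2,3\}$ be the number of cycles of $\pi$ that meet the support of
$\tau_v$.

\begin{lemma}\label{reverse}
The quantity $F-n_v$ does not depend on $\ep_v$. If $b$ is a function of the signs
other than $\ep_v$, and $\psi$ is any function on the integers, then
\begin{gather}
\E\big[b\,\ep_v(n_v-1)\psi(F-1)\big]=\E\big[b\,\ep_v(n_v-3)\psi(F+1)\big],\label{flux}\\
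\E\big[b\,\ep_vn_v^2\big]=4\,\E\big[b\,\ep_vn_v\big]=4\,\E\big[b\,\ep_vF\big].\label{square}
\end{gather}
\end{lemma}

\begin{proof}
Cycles that avoid the support of $\tau_v$ do not depend on $\ep_v$, which gives
the first claim. Now fix the other signs. Since the parity of $F$ is constant,
reversing $\ep_v$ either preserves $n_v$ or exchanges the values $1$ and $3$. In
the first case, all the averages over $\ep_v$ vanish. In the second, let $e$ be the
sign for which $n_v=3$. Both sides of~(\ref{flux}) then average to
$be\,\psi(F-n_v+2)$, and all three members of~(\ref{square}) average to $4be$.
\end{proof}

From now on, $f$ ranges over the cyclic sequences that occur as a cycle of $\pi$
for at least one choice of signs. Let $I_f$ be the indicator that $f$ is a cycle of
$\pi$, and let $\sw(f)$ be the set of switches whose support meets $f$. The event
$I_f=1$ prescribes the signs in $\sw(f)$ and no others. Also
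$$F=\sum_fI_f,\qquad n_v=\sum_{f:\,v\in\sw(f)}I_f .$$
If some signs are fixed, then the corresponding factors can be absorbed into
$\alpha$, and we obtain another switching system on $\Om$.

\section{An inequality for decision trees}\label{trees}

A \emph{decision tree} reads some of the signs, one at a time, choosing each query
according to the values already seen. It then outputs a real number determined by
those values. In the next result, the set of trees that read a given sign may
depend on the input.

\begin{lemma}\label{treelemma}
Let $y_1,\dots,y_r$ be the outputs of decision trees $T_1,\dots,T_r$. Suppose that,
on every input, each sign is read by at most three of the trees. Then
$\Var\big(\sum_iy_i\big)\le36\sum_i\E y_i^2$.
\end{lemma}

\begin{proof}
Let $h=\sum_i(y_i-\E y_i)$, and write $h=\sum_vb_v\ep_v$, where $b_v$ is a function
of $\ep_1,\dots,\ep_{v-1}$. For any decision tree $T$, let $h_T$ be the sum of
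$b_v\ep_v$ over the signs that $T$ reads. Given what $T$ has seen, the unread signs
are independent and uniform, so $h-h_T$ is a sum of martingale differences. Hence
it has conditional mean zero, and $\E(h-h_T)^2\le\sum_v\E b_v^2=\E h^2$. It follows
that
\begin{equation}\label{ht}
0\le\tfrac12\,\E h_T^2\le\E[h\,h_T]\le2\,\E h^2 .
\end{equation}

Select each $T_i$ independently with probability $p$, and let $T$ run the selected
trees in turn. If $r_v\le3$ is the number of trees $T_i$ that read $\ep_v$, then
the average of $\E[h\,h_T]$ over the selection is
$$P(p)=\sum_v\E\big[h\,b_v\ep_v\big(1-(1-p)^{r_v}\big)\big].$$
This is a polynomial of degree at most $3$, with $P'(0)=\sum_i\E[h\,h_{T_i}]$.
By~(\ref{ht}) we have $|P-\E h^2|\le\E h^2$ on $[0,1]$. Markov's inequality for
polynomials states that $\max|Q'|\le2k^2\max|Q|$ on $[0,1]$ when $Q$ has degree
$k$. So $P'(0)\le18\,\E h^2$, and~(\ref{ht}) gives
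$\sum_i\E h_{T_i}^2\le36\,\E h^2$. Finally,
$$\E h^2=\sum_i\E[h\,y_i]=\sum_i\E[h_{T_i}y_i]
\le\big(36\,\E h^2\big)^{1/2}\Big(\sum_i\E y_i^2\Big)^{1/2},$$
which gives the result.
\end{proof}

We apply this to weighted counts of the cycles that meet a given set.

\begin{lemma}\label{heavy}
For nonempty $W\subseteq\Om$ and real weights $c_f$, we have
$$\Var\Big(\sum_{f:\,f\cap W\ne\emptyset}c_fI_f\Big)\le C\log(2|W|)\;\E\sum_fc_f^2I_f .$$
\end{lemma}

\begin{proof}
Say that $f$ is in class $j$ if $2^j\le|f\cap W|<2^{j+1}$. There are at most
$1+\log_2|W|$ classes. By the Cauchy--Schwarz inequality, it suffices to prove the
bound for one class, without the logarithm and with both sums restricted to that
class.

Form $W'$ by keeping each point of $W$ independently with probability
$p=2^{-j-1}$. If $f$ is in class $j$ and $k=|f\cap W|$, then $f$ contains exactly
one point of $W'$ with probability $q_f=kp(1-p)^{k-1}\ge1/(2e)$. For $x\in W'$, let
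the tree $T_x$ follow $x,\pi(x),\pi^2(x),\dots$ until it next arrives in $W'$. It
outputs $c_f/q_f$ if it has returned to $x$ along a cycle $f$ of class $j$, and
otherwise it outputs $0$.

A tree reads $\ep_v$ only in order to move on from a point in the support of
$\tau_v$, and different trees move on from different points. So
Lemma~\ref{treelemma} applies for each $W'$. The average over $W'$ of the total
output is $\sum c_fI_f$, summed over class $j$. By the convexity of variance, this
sum has variance at most $36\,\E\sum c_f^2I_f/q_f$, as required.
\end{proof}

The next result complements Lemma~\ref{heavy}. It concerns families of cycles that
are unlikely to pass through any given switch.

\begin{lemma}\label{light}
Let $\delta\ge1/|\Om|$, and let $\mcL$ be a family of cycles such that
$\sum_{f\in\mcL:\,v\in\sw(f)}\E I_f\le\delta$ for every $v$. Then, for real weights
$c_f$,
$$\sum_v\Big(\sum_{f\in\mcL}c_f\,\E[I_f\ep_v]\Big)^2\le C\delta L\;\E\sum_fc_f^2I_f .$$
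The hypothesis holds for every family when $\delta=3$.
\end{lemma}

\begin{proof}
Let $(b_v)$ be a unit vector, and put $B_f=\sum_{v\in\sw(f)}b_v\ep_v$ and
$Q_f=\sum_{v\in\sw(f)}b_v^2$. Then $\sum_vb_v\E[I_f\ep_v]=\E[I_fB_f]$. By the
Cauchy--Schwarz inequality, it suffices to show that
$\E\sum_{f\in\mcL}I_fB_f^2\le C\delta L$.

Let $f(x)$ be the cycle of $\pi$ through $x$. Tracing it from $x$ reads exactly the
signs in $\sw(f(x))$. Since $\cosh z\le e^{z^2/2}$, we obtain
$\E\exp\big(\lambda B_{f(x)}-\frac12\lambda^2Q_{f(x)}\big)\le1$ for every real
$\lambda$. Put $\eta=|\Om|^{-2}$, and integrate this against a centred Gaussian
density in $\lambda$ of variance $1/\eta$. Since $Q_f+\eta\le2$, the result is
$$\E\exp\Big(\frac{B_{f(x)}^2}{2(Q_{f(x)}+\eta)}\Big)\le\sqrt2\,|\Om| .$$
Thus $Y=\max_xB_{f(x)}^2/(Q_{f(x)}+\eta)$ satisfies $\E e^{Y/2}\le\sqrt2\,|\Om|^2$,
and so $\E(Y-6L)_+\le3/|\Om|$.

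The sum $R=\sum_{f\in\mcL}I_f(Q_f+\eta)$ is at most $4$, and its mean is at most
$\delta+1/|\Om|\le2\delta$. Therefore
$$\E\sum_{f\in\mcL}I_fB_f^2\le\E[YR]\le12\delta L+12/|\Om|\le C\delta L.\qedhere$$
\end{proof}

\section{Revealing signs and marking points}\label{marks}

With $W=\Om$, Lemma~\ref{heavy} loses a factor $L$, which is too much when the
variance is logarithmic. In this section we reduce the loss to $K$. We do so by
building a small set $W$ while the signs are revealed, in such a way that
Lemma~\ref{light} always applies to the cycles that avoid it.

Let $v_1,\dots,v_N$ be a uniformly random ordering of the switches, independent of
the signs. Put $\xi_t=\ep_{v_t}$, and let $\mcF_t$ be generated by $v_u$ and $\xi_u$
for $u\le t$. Define
$$P_t(f)=\E[I_f\mid\mcF_t],\qquad \De_t(f)=P_t(f)-P_{t-1}(f),\qquad M_t=\E[F\mid\mcF_t].$$
When $v_t=v$ we have $\De_t(f)=\xi_t\,\E[I_f\ep_v\mid\mcF_{t-1}]$. In particular,
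$\De_t(f)=0$ unless $v_t\in\sw(f)$. Reversing a sign changes $F$ by at most $2$, so
$|M_t-M_{t-1}|\le1$.

Give step $t$ the \emph{length} $\lambda_t=1/(N-t+1)$. The total length is at most
$1+\log N\le L$. Suppose that $\mcL$ and the weights $c_f$ are
$\mcF_{t-1}$-measurable, and that the hypothesis of Lemma~\ref{light} holds for the
system conditioned on $\mcF_{t-1}$. Since $v_t$ is uniform among the unrevealed
switches, that lemma gives
\begin{equation}\label{onestep}
\E\Big(\sum_{f\in\mcL}c_f\De_t(f)\Big)^2\le C\delta L\lambda_t\;\E\sum_fc_f^2I_f .
\end{equation}

We now define a sequence $x_1,x_2,\dots$ of \emph{marked} points of $\Om$. At each
time $t=0,1,\dots,N$, repeat the following for as long as possible. Find the first
point $x$, in a fixed order, such that, conditionally on $\mcF_t$, the cycle through
$x$ avoids all the points marked so far with probability greater than $L^{-2}$.
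Then mark $x$. No point is marked twice, so the repetition ends. Let $J_t$ be the
number of marked points when it ends at time $t$.

\begin{lemma}\label{fewmarks}
There is a number $w\le C(\mu+L)^6$ such that $\PP(J_N>w)\le|\Om|^{-4}$.
\end{lemma}

\begin{proof}
Lemma~\ref{heavy}, with $W=\Om$, gives $\Var(F\mid\mcF_t)\le C_0LM_t$ for an
absolute constant $C_0$. Put $y=C_1(\mu+L^3)$. Starting from any stopping time at
which $M_t\le y$, Kolmogorov's maximal inequality shows that the martingale later
rises by $2\sqrt{C_0Ly}$ with conditional probability at most $\frac14$. Each such
rise overshoots by at most $1$. If $C_1$ is large enough, then at least $5L$
successive rises are needed to pass from $\mu$ to a value above $y$. Hence
$\PP(\max_tM_t>y)\le4^{-5L}$.

Let $E_i$ be the event that $x_i$ exists and that its cycle avoids
$x_1,\dots,x_{i-1}$. At most $F$ of these events occur. At the time when $x_i$ is
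marked, $E_i$ has conditional probability greater than $L^{-2}$. So, if $x_i$ is
marked at time $t$, the conditional expected number of marks with index at least
$i$ is at most $L^2M_t$. If also $M_t\le y$, then with $r=\lceil2L^2y\rceil$, the
mark $x_{i+r}$ exists with conditional probability at most $\frac12$. Taking
$w=r\lceil8L\rceil$, we obtain $\PP(J_N>w)\le4^{-5L}+2^{-8L}\le|\Om|^{-4}$.
\end{proof}

Let $t_*$ be the first time $t$ with $J_t>w$, or $N$ if there is no such time. This
is a stopping time, and $J_{u-1}\le w$ for $1\le u\le t_*$.

We shall use the following decomposition twice. For $l,i\ge0$, define the
\emph{block}
$$B(l,i)=\{2i\,2^l+1,\dots,(2i+1)2^l\}.$$
By binary expansion, $\{1,\dots,J\}$ is the disjoint union of those blocks for which
\begin{equation}\label{dyadic}
(2i+1)2^l\le J<(2i+2)2^l .
\end{equation}
For fixed $l$, the blocks are disjoint, and so are the ranges~(\ref{dyadic}).

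\begin{theorem}\label{weighted}
For $0\le s\le t\le N$ and $\mcF_s$-measurable weights $c_f$, we have
$$\E\Big(\sum_{s<u\le\min(t,t_*)}\ \sum_fc_f\De_u(f)\Big)^2\le CK\;\E\sum_fc_f^2I_f .$$
\end{theorem}

\begin{proof}
Write $\|c\|^2=\E\sum_fc_f^2I_f$. The left side is at most
$\E\Var(\sum_fc_fI_f\mid\mcF_s)$, which is at most $CL\|c\|^2$ by Lemma~\ref{heavy}.
It remains to prove the bound $C\log^3(2w)\,\|c\|^2$.

At step $u$, first take the cycles that avoid $x_1,\dots,x_{J_{u-1}}$. By the
marking rule, (\ref{onestep}) applies to them with $\delta=3L^{-2}$. The
contributions of different steps are orthogonal, so their sum has second moment at
most $CL^{-1}\sum_u\lambda_u\|c\|^2\le C\|c\|^2$.

Assign each of the other cycles the least index of a mark that it contains. Let
$\mcL(l,i)$ be the family of cycles whose index lies in $B(l,i)$. Split the indices
$\{1,\dots,J_{u-1}\}$ into blocks. The family $\mcL(l,i)$ is used at those steps
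$u$, with $s<u\le\min(t,t_*)$, for which $J_{u-1}$ satisfies~(\ref{dyadic}). These
steps form an interval between two stopping times. If the interval is nonempty,
then at its start the weights and the family are known, and every member of the
family meets a known set of at most $w$ points. Apply Lemma~\ref{heavy}
conditionally at that time. The contribution of $\mcL(l,i)$ over the whole interval
then has second moment at most
$$C\log(2w)\;\E\sum_{f\in\mcL(l,i)}c_f^2I_f .$$
For fixed $l$, the time intervals are disjoint, so these contributions are
orthogonal. The families are also disjoint, so the sum over $i$ has second moment
at most $C\log(2w)\|c\|^2$. There are at most $1+\log_2w$ values of $l$, and the
triangle inequality completes the proof.
\end{proof}

\section{Signed sums along cycles}\label{signed}

Call a sequence $b_1,\dots,b_N$ \emph{predictable} if $b_t$ is determined by
$\mcF_{t-1}$ and $v_t$. There is a predictable sequence $(a_t)$, with $|a_t|\le1$,
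such that $M_t-M_{t-1}=a_t\xi_t$. We write $\|\cdot\|$ for the $L^2$ norm of a
random variable. The next result evaluates the signed sums that arise from
Lemma~\ref{reverse}, up to a small error.

\begin{theorem}\label{signedthm}
Let $(b_t)$ be predictable, with $|b_t|\le|\Om|$, and let $h=\sum_tb_t\xi_t$. Then
$$R=\sum_tb_t\xi_t\,n_{v_t}-\sum_ta_tb_t$$
satisfies $\|R\|\le C\ka\,(\|h\|+1)$.
\end{theorem}

\begin{proof}
Let $h_f(s,t)$ be the sum of $b_u\xi_u$ over those $u$ with $s<u\le t$ and
$v_u\in\sw(f)$. Then
$$\sum_tb_t\xi_tn_{v_t}=\sum_fP_N(f)h_f(0,N)
=\sum_t\sum_fh_f(0,t-1)\De_t(f)+\sum_tb_t\xi_t\sum_{f:\,v_t\in\sw(f)}P_t(f).$$
The last inner sum equals $\bar n_t+a_t\xi_t$, where
$\bar n_t=\sum_{f:\,v_t\in\sw(f)}P_{t-1}(f)$ is predictable and lies in $[1,3]$.
Hence
\begin{equation}\label{Rsplit}
R=\sum_t\sum_fh_f(0,t-1)\De_t(f)+\sum_t\bar n_tb_t\xi_t .
\end{equation}
The second sum has norm at most $3\|h\|$. Also $|R|\le2|\Om|^2$, so by
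Lemma~\ref{fewmarks} the event $t_*<N$ contributes at most $2$ to $\|R\|$.

To treat the first sum on the event $t_*=N$, we may replace $b_u$ by $0$ for
$u>t_*$. This preserves predictability and does not increase $\|h\|$. Having done
so, define
$$\Gamma(s,t)=\sum_{s<u\le\min(t,t_*)}\ \sum_fh_f(s,u-1)\De_u(f),\qquad
V(s,t)=\sum_{s<u\le t}\E b_u^2 .$$
It suffices to prove that $\|\Gamma(0,N)\|\le C\ka\sqrt{V(0,N)}$. Let $A$ be the
least number such that
$$\E\sum_fI_f\,h_f(s,t)^2\le A\,V(s,t)\qquad\mbox{for all }s\le t .$$
By the Cauchy--Schwarz inequality, $A\le3N$. We shall bound $\Gamma$ in terms of
$A$, and then $A$ in terms of $\Gamma$.

Divide the steps of $(s,t]$ greedily into consecutive \emph{cells}, each of which
either is a single step or has total length at most $1/L$. Two consecutive cells
have total length greater than $1/L$, so there are at most $2L^2+1$ cells. Suppose
that $u$ lies in the cell $(s',t']$, and that $J$ cells precede it. Then
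$h_f(s,u-1)$ is the sum of $h_f(s',u-1)$ and of one term for each block of cells in
the decomposition of $\{1,\dots,J\}$.

The term $h_f(s',u-1)$ vanishes if the cell is a single step. Otherwise,
by~(\ref{onestep}) with $\delta=3$, its contribution to $\Gamma(s,t)$ over the cell
has second moment at most
$$\sum_{s'<u\le t'}CL\lambda_u\,A\,V(s',t')\le CA\,V(s',t').$$
The contributions of different cells are orthogonal, so together they have second
moment at most $CA\,V(s,t)$.

Next, let the cells of the block $B(l,i)$ cover the time interval $(s'',t'']$. This
block supplies the $\mcF_{t''}$-measurable weights $h_f(s'',t'')$ throughout a
deterministic interval of steps that starts at time $t''$. By
Theorem~\ref{weighted}, its contribution has second moment at most
$CKA\,V(s'',t'')$. For fixed $l$ these contributions are orthogonal and the blocks
are disjoint. There are at most $C\log L$ values of $l$, and $\ka=K\log^2L$. So
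\begin{equation}\label{gammabound}
\|\Gamma(s,t)\|\le C\sqrt{\ka A\,V(s,t)} .
\end{equation}

In the other direction, expand
$$h_f(s,t)^2=\sum_{s<u\le t:\ v_u\in\sw(f)}\big(b_u^2+2h_f(s,u-1)\,b_u\xi_u\big),$$
multiply by $I_f$, and take expectations. In the term containing $\xi_u$ we may
replace $I_f$ by $P_u(f)$. We may then replace $P_u(f)$ by $\De_u(f)$, because
$\xi_u$ has mean zero given $\mcF_{u-1}$ and $v_u$. Summing over $f$, and using the
orthogonality of different steps, we obtain
$$\E\sum_fI_f\,h_f(s,t)^2\le3V(s,t)+2\,\E\Big[\Gamma(s,t)\sum_{s<u\le t}b_u\xi_u\Big].$$
Together with~(\ref{gammabound}), this gives $A\le3+C\sqrt{\ka A}$. Thus
$A\le C\ka$, and the required bound follows from~(\ref{gammabound}).
\end{proof}

Now define
$$X=F-\mu=\sum_ta_t\xi_t,\qquad Z=\sum_ta_t\xi_t\,(n_{v_t}-2).$$

\begin{theorem}\label{kernel}
For every function $\psi$ on $\mathbb R$, we have
\begin{equation}\label{steinid}
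\E\big[X\big(\psi(X+1)+\psi(X-1)\big)\big]=\E\big[Z\big(\psi(X+1)-\psi(X-1)\big)\big].
\end{equation}
Moreover, if $\si\ge1$ then $\|Z-\si^2\|\le C\ka\si$.
\end{theorem}

\begin{proof}
Given the ordering of the switches, the $t$th term of a predictable sequence does
not depend on $\xi_t$, so Lemma~\ref{reverse} applies to it. Summing~(\ref{flux})
over $t$, with $b=a_t$ and $v=v_t$, gives
$\E[(Z+X)\psi(X-1)]=\E[(Z-X)\psi(X+1)]$. This is~(\ref{steinid}).

Put $H=\sum_ta_t^2-\si^2$. Theorem~\ref{signedthm}, with $b_t=a_t$, gives
$\|Z+2X-\si^2-H\|\le C\ka\si$. So it remains to show that $\|H\|\le C\ka\si$.

We have $\E[H\mid\mcF_{t-1}]=\sum_{u<t}a_u^2+\Var(F\mid\mcF_{t-1})-\si^2$, and the
same formula holds if we also condition on $v_t$. Hence $H=\sum_tb_t\xi_t$ for a
predictable sequence $(b_t)$, with $|b_t|\le N$. Let $R$ be as in
Theorem~\ref{signedthm} for this sequence. We compute $\E[HX^2]$ in two ways.

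First, $X^2=H+\si^2+2\sum_t(M_{t-1}-\mu)a_t\xi_t$, so
$$\E[HX^2]=\E H^2+2\sum_t\E[(M_{t-1}-\mu)a_tb_t]=\E H^2+2\,\E\Big[X\sum_ta_tb_t\Big].$$
Second, $X^2=(X-n_v)^2+2Xn_v-n_v^2$ for each $v$, and $X-n_v$ does not depend on
$\ep_v$. Using this with $v=v_t$, together with~(\ref{square}), we get
$$\E[HX^2]=\sum_t\E[b_t\xi_tX^2]=2\,\E\Big[X\sum_tb_t\xi_tn_{v_t}\Big]-4\,\E[HX].$$
Comparing the two expressions gives
$$\|H\|^2=2\,\E[XR]-4\,\E[HX]\le C\ka\si\,(\|H\|+1),$$
and so $\|H\|\le C\ka\si$.
\end{proof}

\section{Lower bounds for the variance}\label{lower}

This section is needed only for Corollary~\ref{maincor}. In it we return to a graph
$G$ with a uniform rotation system, and $\si^2$ is the variance of the genus.

Fix the rotations at all vertices other than $v$. The facial walk that leaves $v$
along a dart $x$ next enters $v$ along a dart that we call $\theta_v(x)$. The
permutation $\theta_v$ does not depend on $\rho_v$, and the faces through $v$
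correspond to the cycles of $\rho_v\theta_v$. Let $j_v$ be the number of darts
moved by $\theta_v$. The character calculation in the next proof is of the kind
used by Chmutov and Pittel~[\ref{cp2}].

\begin{lemma}\label{hub}
Given the other rotations, the number of faces through $v$ has mean at most
$2+\log d_v$. Its variance is at least $\frac12\log j_v$, provided that $j_v$ is
larger than an absolute constant.
\end{lemma}

\begin{proof}
Trace the cycles of $\rho_v\theta_v$, revealing one value of $\rho_v$ at a time.
After $i\le d_v-2$ values, the next is uniform among $d_v-i-1$ possibilities, and at
most one of these closes the current cycle. This gives the bound on the mean.

Deleting the fixed points of $\theta_v$ from $\rho_v$ does not change the number of
cycles. So we may consider $\rho\theta$ in the symmetric group of degree $j=j_v$,
where $\rho$ is a uniform $j$-cycle and $\theta$ has no fixed points. We may also
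take $\theta$ to be uniform in its conjugacy class. By the Frobenius formula, the
density of $\rho\theta$ with respect to the uniform law is
$$\sum_{k=0}^{j-1}(-1)^k\,\chi_k(\theta)\,\chi_k\Big/\binom{j-1}{k},$$
where $\chi_k$ is the character of the hook $(j-k,1^k)$. If $\theta$ has cycle
lengths $\ell_1,\ell_2,\dots$, then
$$\sum_k\chi_k(\theta)z^k=\frac{1-(-z)^{\ell_1}}{1+z}\prod_{i\ge2}\big(1-(-z)^{\ell_i}\big).$$
The first factor has coefficients in $\{0,\pm1\}$, and every $\ell_i\ge2$. So, for
$1\le k\le r=\lfloor(j-1)/2\rfloor$,
$$\chi_k(\theta)^2\le(k+1)^2\binom{r}{\lfloor k/2\rfloor}^2\le(k+1)^2\binom{j-1}{k}.$$
Also $|\chi_{j-1-k}|=|\chi_k|$. By orthogonality, the terms with $0<k<j-1$ have
total squared $L^2$ norm $O(1/j)$. The two remaining terms give the uniform law on a
coset of the alternating group, so the law of $\rho\theta$ is within total variation
distance $o(1)$ of this law.

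The number of cycles of a uniform permutation is a sum of independent Bernoulli
variables with means $1,\frac12,\dots,\frac1j$. Conditioning on its parity leaves
the joint law of all but the second variable unchanged. Hence the number of cycles
of $\rho\theta$, centred at $\log j$ and divided by $\sqrt{\log j}$, tends to the
standard normal law, uniformly in $\theta$. The bound on the variance follows.
\end{proof}

\begin{proposition}\label{varbounds}
In cases {\em(i)} and {\em(ii)} of Corollary~\ref{maincor}, we have
$\log\mu=O((\log m)^{1/13})$, and $\si^2/\log m$ is bounded away from zero for large
$m$. In case {\em(iii)}, we have $\si^2\ge\frac12\log^5m$.
\end{proposition}

\begin{proof}
{\bf Case (i).} Let $S$ meet every cycle. A facial walk never reverses immediately
along an edge, since there are no vertices of degree $1$. So every face meets $S$,
and Lemma~\ref{hub} gives $\mu\le|S|(2+\log2m)$. If the forest $G-S$ has $n'$
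vertices, then it has at most $n'$ edges, and it sends at least $n'$ edges to $S$.
Thus there are at least $m/2$ darts at $S$.

Fix the rotations outside $S$. A facial walk that leaves $S$ along a dart next
enters $S$ along a different dart, since $G-S$ is a forest. For some $u,u'\in S$,
at least $m/(2|S|^2)=m^{1-o(1)}$ of these walks go from $u$ to $u'$. If $u=u'$,
then $j_u\ge m^{1-o(1)}$.

If $u\ne u'$, fix the rotations outside $\{u,u'\}$. Let $r\ge m^{1-o(1)}$ be the
number of darts at $u$ whose walk reaches $u'$ before returning to $u$. Then there
are also $r$ darts at $u'$ whose walk reaches $u$ before returning to $u'$. The walk
from one of the former darts, say $x$, eventually leaves $u'$ by one of the latter,
and at most one of these gives $\theta_u(x)=x$. Reveal $\rho_{u'}$ along this walk.
At each step, at least $r-1$ of the $r$ darts are possible, and all possible darts
are equally likely. So $\theta_u(x)=x$ with probability at most $1/(r-1)$, and hence
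$j_u\ge r/2$ with probability at least $\frac12$.

In either case, Lemma~\ref{hub} and the law of total variance give the claim.

\medskip
\noindent{\bf Case (ii).} We count descents, as in the trisection lemma of
Chapuy~[\ref{chapuy}]. Number the darts consecutively along each face in turn, so
that $\rho\iota(x)\le x+1$ for all $x$. Each edge has a dart $x$ with $\iota x<x$,
and for this dart $\rho(x)=\rho\iota(\iota x)\le x$. On the other hand, for the
darts $x$ at $v$ we have $\rho\theta_v(x)>x$, with one exception for each face
through $v$. There are at most $j_v+1$ such faces. So at most $2j_v+1$ darts at $v$
have $\rho(x)\le x$. For large $m$ it follows that
$\sum_vj_v\ge\frac12(m-n)\ge m/4$.

The vertices of degree less than $m/8n$ contribute less than $m/8$ to this sum.
Hence some $v$ with $d_v\ge m/8n$ has $\E j_v\ge d_v/16$. Then $j_v\ge d_v/32$ with
probability at least $1/32$, and Lemma~\ref{hub} applies as before.

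\medskip
\noindent{\bf Case (iii).} Choose one end of each chord, and detach this dart from
its vertex. A uniform rotation system of $G$ is obtained from a uniform rotation
system of the resulting graph by inserting each detached dart into a uniform corner
at its vertex. Call a chorded cycle \emph{good} if, before the insertions, some face
consists of just this cycle with its pendant chord. For this it suffices to
prescribe one value of $\rho$ at each vertex of the cycle, and a second value at the
attached end of the chord. So a chorded cycle is good with probability at least
$d^{-\ell-1}$.

For a good cycle, inserting the dart into the corner of that face creates one more
face. Inserting it anywhere else merges that face with a different one. Both
statements hold whatever is done at the other cycles. The first alternative has
probability between $1/d$ and $\frac12$. Thus, given everything except the
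insertions at the good cycles, the genus is a constant minus a sum of independent
Bernoulli variables. There is one variable for each good cycle, and each has
variance at least $1/2d$. The claim follows by taking expectations.
\end{proof}

\section{Normal approximation}\label{normal}

We now apply Stein's method to the identity~(\ref{steinid}). Its step size equals
the spacing of the values of $F$, and for this reason it yields local information.

\medskip
\noindent\textit{Proof of Theorem~\ref{systhm}}. Let $U$ be uniform on $(-1,1)$ and
independent of everything else, and put $Y=X+U$. Let $\psi$ be a Lipschitz
function, and let $D$ be the essential supremum of $|\psi'|$ on $(X-1,X+1)$.
Identity~(\ref{steinid}) can be written as
$$\E[Z\psi'(Y)]=\E\Big[X\,\frac{\psi(X+1)+\psi(X-1)}{2}\Big].$$
The fraction differs from $\psi(Y)$ by at most $D$. Also
$|\E[U\psi(Y)\mid X]|\le D$, since $U$ has mean zero. By Theorem~\ref{kernel}, we
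obtain
\begin{equation}\label{steinbound}
\big|\E[\si^2\psi'(Y)-Y\psi(Y)]\big|
\le\E\big[D\,(|Z-\si^2|+|X|+1)\big]\le C\ka\si\,\|D\| .
\end{equation}

For a Borel set $A$, put $\gamma(A)=\int_A\varphi_\si$, and let
$\Phi(y)=\gamma((-\infty,y))$. The equation
$$\si^2\psi'(y)-y\psi(y)=\one_A(y)-\gamma(A)$$
has the solution
$$\psi(y)=\frac{(1-\Phi(y))\,\gamma(A\cap(-\infty,y))-\Phi(y)\,\gamma(A\cap(y,\infty))}
{\si^2\varphi_\si(y)} .$$
It satisfies the standard bound $|\psi'|\le2/\si^2$ (see Lemma~2.4
of~[\ref{cgs}]). Thus~(\ref{steinbound}) gives
$|\PP(Y\in A)-\gamma(A)|\le C\ka/\si$ for every $A$.

The intervals $A_k=(k-\mu-1,k-\mu+1)$ tile the line, apart from their endpoints,
and $\PP(Y\in A_k)=\PP(F=k)$. Moreover
$|\gamma(A_k)-2\varphi_\si(k-\mu)|\le2\int_{A_k}|\varphi_\si'|$. These errors are at
most $C/\si^2$ each, and at most $C/\si$ in total. This proves the first bound.

For the second bound, take $A=A_k$ and put $p=\PP(F=k)$. The ratio
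$(1-\Phi)/\varphi_\si$ is decreasing, so
$\varphi_\si(z)(1-\Phi(y))\le\varphi_\si(y)$ for $z<y$. By symmetry,
$\varphi_\si(z)\Phi(y)\le\varphi_\si(y)$ for $z>y$. Since $A_k$ has length $2$, it
follows that $|\psi|\le2/\si^2$. Also $\gamma(A_k)\le1/\si$. The differential
equation now gives
$$\si^2D\le\one_{\{F=k\}}+\frac1\si+\frac{2(|X|+1)}{\si^2},$$
and so, by~(\ref{steinbound}),
$$|p-\gamma(A_k)|\le\frac{C\ka}{\si}\Big(\sqrt p+\frac1\si\Big).$$
This implies that $\sqrt p\le C(\si^{-1/2}+\ka/\si)$. Substituting this into the
right side gives the second bound.\hfill$\Box$

\medskip
The results stated in Section~\ref{intro} now follow.

\medskip
\noindent\textit{Proof of Theorem~\ref{mainthm}}. The number of faces of a uniform
rotation system has mean $\mu$ and standard deviation $2\si$, and lies in
$[1,m+1]$. For the switching system of Proposition~\ref{simulate}, the mean and
standard deviation of $F$ differ from these by $O(m^{-4})$, and the standard
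deviation is at least $1$. The parameter $\ka$ of the system is at most a constant
times that of $G$, since $L=O(\log m)$. For $k=m-n+2-2g$ we have
$2\varphi_{2\si}(k-\mu)=\varphi_\si(g-\bar g)$. So Theorem~\ref{systhm}
gives~(\ref{tv}) and~(\ref{sup}) with an additional error $O(m^{-4})$, which can be
absorbed because $\si\le m$. Formula~(\ref{llt}) is immediate
from~(\ref{sup}).\hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary~\ref{maincor}}. We use
Proposition~\ref{varbounds}. In cases (i) and (ii), we have
$\ka^2=O\big((\log m)^{6/13}(\log\log m)^4\big)$, while $\si$ is at least a constant
multiple of $(\log m)^{1/2}$. In case (iii), we have
$\ka^2\le(\log m)^2(\log\log m)^4$, while $\si^2\ge\frac12\log^5m$. In each case
$\si/\ka^2\to\infty$, so Theorem~\ref{mainthm} applies.\hfill$\Box$

\section*{References}

\begin{enumerate}

\item\label{akn}
M. Aizenman, H. Kesten and C. M. Newman, {\em Uniqueness of the infinite cluster
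and continuity of connectivity functions for short and long range percolation},
Comm. Math. Phys., {\bf 111} (1987), 505--531.

\item\label{bil}
C. Beck, R. Impagliazzo and S. Lovett, {\em Large deviation bounds for decision
trees and sampling lower bounds for $AC^0$-circuits}, Proc. 53rd IEEE Symposium on
Foundations of Computer Science (2012), 101--110.

\item\label{chmms}
J. Campion Loth, K. Halasz, T. Masa\v{r}\'{\i}k, B. Mohar and R. \v{S}\'amal,
{\em Random embeddings of graphs: the expected number of faces in most graphs is
logarithmic}, arXiv:2211.01032.

\item\label{chan}
A. C. S. Chan, {\em Enumeration of tree-like maps with arbitrary number of
vertices}, arXiv:1702.02723.

\item\label{chapuy}
G. Chapuy, {\em A new combinatorial identity for unicellular maps, via a direct
bijective approach}, Adv. in Appl. Math., {\bf 47} (2011), 874--893.

\item\label{chat}
S. Chatterjee, {\em A new method of normal approximation}, Ann. Probab., {\bf 36}
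(2008), 1584--1610.

\item\label{cgs}
L. H. Y. Chen, L. Goldstein and Q.-M. Shao, ``Normal Approximation by Stein's
Method'', Springer, 2011.

\item\label{cf}
Y. Chen and W. Fang, {\em A character approach to directed genus distribution of
graphs: the bipartite single-black-vertex case}, Discrete Math., {\bf 345} (2022),
112833.

\item\label{cfgz}
Y. Chen, W. Fang, Z. Gao and J. Zhang, {\em Asymptotic normality of embedding
distributions of some families of graphs}, arXiv:2507.15751.

\item\label{cy}
Y. Chen and Y. Yang, {\em On the asymptotic normality and unimodality of genus
distributions of wheels}, arXiv:2608.05584.

\item\label{cp}
S. Chmutov and B. Pittel, {\em The genus of a random chord diagram is
asymptotically normal}, J. Combin. Theory Ser. A, {\bf 120} (2013), 102--110.

\item\label{cp2}
S. Chmutov and B. Pittel, {\em On a surface formed by randomly gluing together
polygonal discs}, Adv. in Appl. Math., {\bf 73} (2016), 23--42.

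\item\label{glss}
D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, {\em A tail bound for read-$k$
families of functions}, arXiv:1205.1478.

\item\label{gs}
I. P. Goulden and W. Slofstra, {\em Annular embeddings of permutations for
arbitrary genus}, J. Combin. Theory Ser. A, {\bf 117} (2010), 272--288.

\item\label{gf}
J. L. Gross and M. L. Furst, {\em Hierarchy for imbedding-distribution invariants
of a graph}, J. Graph Theory, {\bf 11} (1987), 205--220.

\item\label{grt}
J. L. Gross, D. P. Robbins and T. W. Tucker, {\em Genus distributions for bouquets
of circles}, J. Combin. Theory Ser. B, {\bf 47} (1989), 292--306.

\item\label{hz}
J. Harer and D. Zagier, {\em The Euler characteristic of the moduli space of
curves}, Invent. Math., {\bf 85} (1986), 457--485.

\item\label{hutch}
T. Hutchcroft, {\em Locality of the critical probability for transitive graphs of
exponential growth}, arXiv:1808.08940.

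\item\label{mohar}
B. Mohar, {\em Strong log-convexity of genus sequences}, arXiv:2405.10854.

\item\label{stahl}
S. Stahl, {\em Permutation-partition pairs: a combinatorial generalization of graph
embeddings}, Trans. Amer. Math. Soc., {\bf 259} (1980), 129--145.

\item\label{zpc}
J. Zhang, X. Peng and Y. Chen, {\em Limits for embedding distributions}, Adv. in
Appl. Math., {\bf 127} (2021), 102175.

\end{enumerate}

\end{document}
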